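\documentclass[12pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nabx}{\nabla_{\bx}}
\newcommand{\nabq}{\nabla_{\bq}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
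\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Existence of global weak solutions to a nonisothermal kinetic model for
incompressible dilute polymeric fluids without centre-of-mass diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a heat-conducting dilute polymeric fluid in a bounded Lipschitz domain in two or three space dimensions. The Navier--Stokes--Fourier equations, with temperature-dependent viscosity and heat conductivity, are coupled to a Fokker--Planck equation for finitely extensible dumbbells that contains no diffusion in the spatial variable. For Warner (FENE) springs with temperature-dependent stiffness, and for a class of purely energetic springs, we prove the existence of global-in-time weak solutions for large data of finite energy and entropy. The solutions satisfy the balance of total energy as an equality and the entropy inequality locally. Without body forces, every such solution tends to the equilibrium determined by its initial energy. The proof rests on a weighted comparison estimate along particle trajectories, which shows that the polymeric stress cannot sustain oscillations of the velocity gradient.
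\end{abstract}

\section{Introduction}

A dilute polymer solution is commonly modelled as a Newtonian solvent carrying noninteracting elastic dumbbells. The Navier--Stokes equations are then coupled to a Fokker--Planck equation for the density $\varphi(t,\bx,\bq)$ of the end-to-end vectors $\bq$; see \cite{Bird}. At constant temperature the large-data theory has two branches. If the Fokker--Planck equation contains centre-of-mass diffusion, that is, a second-order term in $\bx$, then $\varphi$ is compact in all variables, and global weak solutions were constructed by Barrett and S\"uli \cite{BS}. This term is far smaller than the diffusion in $\bq$, and the classical model omits it. The density is then merely transported in $\bx$, and the a priori bounds give only weak convergence of both factors in the drag term $(\nabx\bv)\bq\,\varphi$. That difficulty was overcome by Lions and Masmoudi \cite{LM} for corotational drag, and by Masmoudi \cite{Mas} for the finitely extensible nonlinear elastic (FENE) model.

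For heat-conducting fluids the existence theory concerns macroscopic models: see \cite{BFM} for Newtonian fluids, \cite{BBM} for viscoelastic fluids with stress diffusion, and \cite{BLW} for Giesekus fluids with bounded elastic modulus and no stress diffusion. Thermodynamically consistent kinetic models were derived in \cite{OG} and \cite{DMPS}. To our knowledge, their only large-data analysis is due to Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS}, who proved weak sequential stability in the presence of centre-of-mass diffusion. They do not construct solutions, and their hypotheses exclude Warner's FENE potential. Their limits satisfy an energy inequality and a renormalized inequality for the temperature.

Here we prove the existence of global weak solutions to the nonisothermal model \emph{without} centre-of-mass diffusion (Theorem~\ref{thm:1}). The result is a counterpart of Masmoudi's theorem for heat-conducting fluids. It covers Warner springs of stiffness $h_e+h_\eta\theta$, where $h_e\ge0$, $h_\eta b>2$ and $b$ is the extensibility parameter, under the assumptions of \cite{BMS} on the viscosity and the heat conductivity. This includes the classical entropic FENE spring. It also covers the purely energetic power-law springs of \cite{BMS}, provided that the conductivity grows fast enough. The solutions conserve total energy and satisfy the local entropy inequality, and we deduce from this that they relax to equilibrium (Theorem~\ref{thm:2}).

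The isothermal argument does not carry over, for two reasons. The entropy production controls only $|\DD(\bv)|^2/\theta$, so that in general $\nabx\bv$ is not known to be square integrable. Moreover, the equilibrium distribution of the dumbbells depends on the temperature, which is merely measurable along particle trajectories, so there is no fixed Maxwellian with respect to which a free energy could be formed. We proceed as follows. Possible oscillations of the approximate solutions are recorded by a Young measure on whole histories of the distribution along a trajectory. The momentum equation forces the fluctuations of the velocity gradient and of the polymeric stress to be negatively correlated (Lemma~\ref{lem:osc}). We then measure the distance between two solutions of the Fokker--Planck equation by a functional, weighted with the spring potential, whose growth is governed by this same correlation (Lemma~\ref{lem:comp}). Hence the Young measure is a Dirac mass.

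Several ideas come from earlier work. Propagation of compactness for polymeric flows goes back to \cite{LM,Mas}. Lemma~\ref{lem:osc} is a version, below $L^2$, of the biting-limit identities of \cite{Mas,BLM}. The notion of solution is that of Feireisl and Novotn\'y \cite{FN}. Convex functionals of pairs of solutions to Fokker--Planck equations are used in \cite{BRS}, mollified fluxes and measures on paths in \cite{AGS}, and the Lyapunov argument for the FENE process in \cite{JL}.

\section{Statement of the model}\label{sec:model}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, $Q:=(0,T)\times\Omega$ and $D:=B(\boldsymbol0,\sqrt b)\subset\RR^d$. The spring force is $\bF=\nabq\,\cU_e+\theta\nabq\,\cU_\eta$, where $\cU_e$ and $\cU_\eta$ are the energetic and the entropic potential. For $\theta>0$ and a nonnegative function $\phi$ on $D$ we define
\begin{gather*}
\tau(\theta,\phi):=\int_D(\bF\otimes\bq)\phi\dd\bq,\qquad
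\tau_\eta(\phi):=\int_D(\nabq\,\cU_\eta\otimes\bq)\phi\dd\bq,\qquad
S(\phi):=\int_D(\cU_\eta+\log\phi)\phi\dd\bq,\\
g(\theta,\phi):=\int_D(\bF\cdot\nabq\,\cU_e-\theta\Delta_{\bq}\,\cU_e)\phi\dd\bq,\qquad
P(\theta,\phi):=\int_D\frac{|\bF\phi+\theta\nabq\phi|^2}{\theta\phi}\dd\bq .
\end{gather*}
Differentials, arguments and subscripts on $\nabla$ are omitted when no confusion can arise.

\medskip\noindent\textbf{The initial-boundary-value problem.} With $\DD(\bv)$ denoting the symmetric part of $\nabx\bv$, we consider
\begin{gather}
\dv_{\bx}\bv=0,\qquad
\partial_t\bv+\dv_{\bx}(\bv\otimes\bv)+\nabx\mathrm p=\dv_{\bx}\big(2\nu(\theta)\DD(\bv)+\tau(\theta,\varphi)\big)+\bff,\label{eq:m1}\\
\partial_t\varphi+\bv\cdot\nabx\varphi+\dv_{\bq}\big((\nabx\bv)\bq\,\varphi-\bF\varphi-\theta\nabq\varphi\big)=0,\label{eq:m2}\\
\partial_t\theta+\bv\cdot\nabx\theta-\dv_{\bx}(\kappa(\theta)\nabx\theta)=2\nu(\theta)|\DD(\bv)|^2+\theta\,\DD(\bv):\tau_\eta(\varphi)+g(\theta,\varphi).\label{eq:m3}
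\end{gather}
The velocity and the normal heat flux vanish on $\partial\Omega$, and the normal flux in \eqref{eq:m2} vanishes on $\partial D$. The initial data are $(\bv_0,\theta_0,\varphi_0)$. This is the system of \cite{BMS} without the term $\dv_{\bx}(\theta\nabx\varphi)$. We have absorbed a spherical stress into the pressure, integrated by parts in $g$, and removed a factor $4$ from the relaxation terms by dilating $t$ and $\bx$. The total energy, the entropy and the entropy production are
\[
E:=\frac{|\bv|^2}2+\theta+\int_D\cU_e\varphi,\qquad
\eta:=\log\theta-S(\varphi),\qquad
\xi:=\frac{2\nu(\theta)|\DD(\bv)|^2}{\theta}+\kappa(\theta)|\nabx\log\theta|^2+P(\theta,\varphi).
\]
We assume that $\bff\in L^2(Q)$ for all $T>0$ and that, for positive constants $\theta_{\min}$ and $\bar n$,
\begin{equation}\label{eq:data}
\begin{gathered}
\bv_0\in L^2_{0,\dv}(\Omega),\qquad \theta_0\in L^1(\Omega),\quad\theta_0\ge\theta_{\min},\\
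\varphi_0\ge0,\qquad \int_D\varphi_0\dd\bq\le\bar n,\qquad
(\cU_e+\cU_\eta+|\log\varphi_0|)\varphi_0\in L^1(\Omega\times D).
\end{gathered}
\end{equation}

\noindent\textbf{Assumptions on the material functions.} The functions $\nu$ and $\kappa$ are continuous, and
\begin{equation}\label{eq:nk}
0<\nu_0\le\nu(\theta)\le C,\qquad C^{-1}(1+\theta^\beta)\le\kappa(\theta)\le C(1+\theta^\beta),\qquad\beta>\tfrac56 .
\end{equation}
The potentials are of the form
\[
\cU_e=h_eU,\qquad \cU_\eta=h_\eta U+R,\qquad h_e,h_\eta\ge0,\quad h_e+h_\eta>0 .
\]
Here $U\in C^2(D)$ and $R\in C^2(\overline D)$ are nonnegative and radial, and $U\to\infty$ at $\partial D$. Thus $\bF=H\nabla U+\theta\nabla R$ with $H=H(\theta):=h_e+h_\eta\theta$. We suppose that there are $c_0\in(0,1)$ and $m\in[1,\beta+\frac23]$, with $m\ge2$ if $h_\eta=0$, such that, with $\ell=\ell(\theta):=\theta+\theta^m$, for all $\theta>0$ and $\bq\in D$,
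\begin{gather}
\theta|\Delta U|\le(1-c_0)H|\nabla U|^2+C\ell,\label{eq:S1}\\
|\nabla U|^2\le C(1+U)(1+|\Delta U|),\qquad U\le C(1+|\nabla U|),\qquad h_\eta U\le C\log(2+|\nabla U|).\label{eq:S2}
\end{gather}
There are two principal examples. In both we write $s:=1-|\bq|^2/b$.
\begin{itemize}
\item \emph{Warner springs:} $U=-\frac b2\log s$, with $h_e\ge0$ and $h_\eta b>2$. Since $\nabla U=\bq/s$ and $\Delta U=d/s+\frac2b|\nabla U|^2$, the assumptions hold with $m=1$, and hence for every $\beta>\frac56$.
\item \emph{Energetic power-law springs:} $U=s^{-r}-1$, with $r>0$ and $h_\eta=0$. Near $\partial D$ we have $|\nabla U|\sim s^{-r-1}$ and $\Delta U\sim s^{-r-2}$. By Young's inequality the assumptions hold with $m=2+\frac2r$, provided that $\beta\ge\frac43+\frac2r$.
\end{itemize}
In all cases $\theta^2/H\le C\ell$. Therefore, with $c_1:=c_0/4$,
\begin{gather}
\bF\cdot\nabla U-\theta\Delta U\ge2c_1H|\nabla U|^2-C\ell,\label{eq:E1}\\
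\frac{|\bF|^2}H+\theta|\Delta U|+\frac{\theta|\nabla U|^2}{1+U}\le C(H|\nabla U|^2+\ell).\label{eq:E2}
\end{gather}
If $h_e=0$, these inequalities remain true with the same constants when $h_e$ is replaced by any number in $(0,1]$.

In Section~\ref{sec:est} we analyse the Fokker--Planck equation along a single trajectory, construct approximate solutions, and derive uniform bounds. Section~\ref{sec:ex} contains the definition of a weak solution, the existence theorem and its proof. Section~\ref{sec:lt} treats the behaviour for large times.

\section{A priori estimates}\label{sec:est}

We begin with four lemmas that involve the variable $\bq$ but not $\bx$. Let $\cM$ be the set of nonnegative measures on $\overline D$ of mass at most $\bar n$, with the metric $\sup\{\int\zeta(\phi-\phi'):\|\zeta\|_{C^2}\le1\}$. This metric induces the weak-$*$ topology, so $\cM$ is compact. We identify measures with their densities, extend them by zero to $\RR^d$, and set $U=|\nabla U|=\infty$ on $\partial D$. The functionals
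\[
N(\phi):=\int|\nabla U|^2\phi,\qquad I(\phi):=4\int_{\RR^d}|\nabla\sqrt\phi|^2
\]
take values in $[0,\infty]$ and are lower semicontinuous on $\cM$. We put $P:=\infty$ when $I+N=\infty$. We also fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{lemma}\label{lem:stat}
If $\theta>0$, $\phi\in\cM$ and $I(\phi)+N(\phi)<\infty$, then
\begin{gather}
\int(\bF\phi+\theta\nabla\phi)\cdot\nabla U=\int(\bF\cdot\nabla U-\theta\Delta U)\phi,\label{eq:ibp}\\
H^2N/\theta+\theta I\le C(1+\theta^m+P),\label{eq:coer}\\
|S|\le C+C\log(1+I+N),\qquad \log(1+I+N)\le C\big(1+\log(1+P)+|\log\theta|\big).\label{eq:Sbd}
\end{gather}
The sets $\cK_M:=\{\phi\in\cM:I+N\le M\}$ are compact, and $S(\phi)$ and $\int U\phi$ are continuous on each of them. The functional $P$ is jointly lower semicontinuous in $(h_e,\theta,\phi)$.
\end{lemma}

\begin{proof}
To obtain \eqref{eq:ibp}, insert the factor $\chi(U/L)$, integrate by parts and let $L\to\infty$. The term containing $\chi'$ is at most $C\theta N/L$. By \eqref{eq:ibp}, \eqref{eq:E1} and the Cauchy--Schwarz inequality,
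\[
2c_1HN-C\ell\le(\theta PN)^{1/2}\le c_1HN+C\theta P/H .
\]
Multiplying by $H/\theta$ gives the bound on $N$ in \eqref{eq:coer}. The bound on $I$ follows from $\theta I\le2P+2\theta^{-1}\int|\bF|^2\phi$.

By Jensen's inequality, $\int\phi\log\phi\le C\log(2+\int\phi^{3/2})$, and $\int\phi^{3/2}\le CI^{3/2}$ by Sobolev embedding. Likewise, \eqref{eq:S2} gives $\int\cU_\eta\phi\le C\log(2+N)$. Since $S\ge-|D|$, this proves the first part of \eqref{eq:Sbd}. The second follows from \eqref{eq:coer}, because $H\ge(h_e+h_\eta)\min\{1,\theta\}$.

By Rellich's theorem $\cK_M$ is compact in $L^2(D)$, and by \eqref{eq:S2} the function $U$ is uniformly integrable with respect to $\phi\in\cK_M$. This gives the continuity assertions. Finally, along a convergent sequence with bounded $P$, \eqref{eq:coer} shows that $\sqrt\phi$ converges weakly in $W^{1,2}(D)$. The expression $\theta^{-1}\int|\bF\sqrt\phi+2\theta\nabla\sqrt\phi|^2$, taken over any compact subset of $D$, is then lower semicontinuous, and hence so is $P$.
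\end{proof}

Let $\cX:=C([0,T];\cM)$, and write $A^s$ for the symmetric part of a matrix $A$. We call a pair $(A,\theta)$ \emph{admissible} if $A\in L^1(0,T;\RR^{d\times d})$ is traceless, $\theta$ is a positive measurable function of $t$, and
\[
H(\theta)/\theta\in L^\infty(0,T),\qquad \lambda:=|A^s|^2/H(\theta)+\ell(\theta)\in L^1(0,T).
\]
Let $\phi_0\in\cM$ satisfy $(U+|\log\phi_0|)\phi_0\in L^1(D)$, and put $\cL\zeta:=(A\bq-\bF)\cdot\nabla\zeta+\theta\Delta\zeta$. We say that $\phi\in\cX$ solves $\mathrm{FP}(A,\theta,\phi_0)$ if $H(\theta)N(\phi)\in L^1(0,T)$ and
\begin{equation}\label{eq:FP}
\int\zeta\phi(t)=\int\zeta\phi_0+\int_0^t\!\!\int(\cL\zeta)\phi\qquad\text{for all }t\in[0,T]\text{ and }\zeta\in C^2(\RR^d).
\end{equation}

\begin{lemma}\label{lem:FP}
For admissible $(A,\theta)$, the problem $\mathrm{FP}(A,\theta,\phi_0)$ has a solution. Every solution has the following properties.
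\begin{itemize}
\item[(i)] Identity \eqref{eq:FP} holds for $\zeta=w(U)$ whenever $w\in C^2([0,\infty))$ and $w'(s)$ and $(1+s)w''(s)$ are bounded. If in addition $w'\ge0$, then
\begin{equation}\label{eq:Lyap}
\cL[w(U)]\le w'(U)\big(C\lambda-c_1H|\nabla U|^2\big)+\theta w''(U)|\nabla U|^2 .
\end{equation}
\item[(ii)] The measure $\phi(t)$ has a density for every $t$, $\theta I(\phi)\in L^1(0,T)$, and $S(\phi)$ is absolutely continuous, with
\begin{equation}\label{eq:Sdot}
\frac{\dd}{\dd t}S(\phi)=A:\tau_\eta(\phi)+\frac{g(\theta,\phi)}\theta-P(\theta,\phi).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\phi_0\ne0$. Since $\nabla U$ is parallel to $\bq$, we have $A\bq\cdot\nabla U=A^s\bq\cdot\nabla U$. Thus \eqref{eq:Lyap} follows from \eqref{eq:E1} and Young's inequality.

For existence, let $\boldsymbol\beta_t$ be a Brownian motion and solve
\[
\mathrm d\bq_t=(A\bq_t-\bF)\dd t+\sqrt{2\theta}\dd\boldsymbol\beta_t
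\]
up to the exit time from $D$, with initial law proportional to $\phi_0$. The drift is locally Lipschitz in $\bq$, with constants that are integrable in $t$. Apply It\^o's formula to $U(\bq_t)$, stopped at the level $L$, and use \eqref{eq:Lyap} with $w(s)=s$. The probability of reaching this level before time $T$ is $O(1/L)$, so the process remains in $D$. Moreover, $\int_0^TH|\nabla U(\bq_t)|^2\dd t$ has finite expectation. By It\^o's formula again, a multiple of the law of $\bq_t$ is a solution.

(i) Define $w_L$ by $w_L(0)=w(0)$ and $w_L'(s)=\chi(s/L)w'(s)$. Then $w_L(U)$ is constant near $\partial D$, and so it is a test function. By \eqref{eq:E2},
\begin{equation}\label{eq:dom}
|\cL[w_L(U)]|\le C(H|\nabla U|^2+\lambda)\qquad\text{uniformly in }L\ge1 .
\end{equation}
Let $L\to\infty$. For $w(s)=s$, monotone convergence shows that $\int U\phi(t)$ is finite. For general $w$ we then use dominated convergence.

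(ii) Let $O(t)$ be the orthogonal matrix defined by $\dot O=(A-A^s)O$ and $O(0)=\mathbb I$. The substitution $\bq\mapsto O(t)\bq$ replaces $A$ by $O^{\mathrm T}A^sO$ and preserves radial functions. We may therefore assume that $A$ is symmetric. By \eqref{eq:E2} and admissibility, the drift $\bu:=A\bq-\bF$ then satisfies
\begin{equation}\label{eq:fe}
\int_0^T\frac1\theta\int|\bu|^2\phi<\infty .
\end{equation}
Let $\rho_\delta$ be a Gaussian mollifier, and put $\phi^\delta:=\rho_\delta*\phi$ and $\bu^\delta:=\rho_\delta*(\bu\phi)/\phi^\delta$. The function $\phi^\delta$ is positive and smooth in $\bq$, has Gaussian decay, and satisfies $|\log\phi^\delta|\le C_\delta(1+|\bq|^2)$. Furthermore,
\begin{equation}\label{eq:moll}
\partial_t\phi^\delta+\dv(\bu^\delta\phi^\delta)=\theta\Delta\phi^\delta\quad\text{in }\RR^d,\qquad
|\bu^\delta|^2\phi^\delta\le\rho_\delta*(|\bu|^2\phi).
\end{equation}
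Consequently,
\[
\Big[\int\phi^\delta\log\phi^\delta\Big]_0^t+\int_0^t\theta I(\phi^\delta)=\int_0^t\!\!\int\bu^\delta\cdot\nabla\phi^\delta .
\]
By Young's inequality, \eqref{eq:fe} and lower semicontinuity, $\phi(t)$ has finite entropy for all $t$, and $\theta I(\phi)\in L^1(0,T)$. We also have $|\nabla\phi^\delta|^2/\phi^\delta\le\rho_\delta*(|\nabla\phi|^2/\phi)$. Thus the integrands of both time integrals are dominated by sequences that converge in $L^1$. The entropies converge by Jensen's inequality and lower semicontinuity. Hence the identity holds for $\delta=0$. Since $\int A\bq\cdot\nabla\phi=0$, it reads
\[
\frac{\dd}{\dd t}\int\phi\log\phi=-\int(\bF\phi+\theta\nabla\phi)\cdot\frac{\nabla\phi}\phi .
\]
Adding \eqref{eq:FP} with $\zeta=\cU_\eta$ and using \eqref{eq:ibp}, we obtain \eqref{eq:Sdot}.
\end{proof}

Fix a convex function $w_*\in C^2(\RR)$ with $w_*=0$ on $(-\infty,0]$ and $w_*'=1$ on $[1,\infty)$. For $K\ge1$ put $w^K(s):=Kw_*(s/K-1)$. Then $w^K=0$ on $[0,K]$, $(w^K)'=1$ on $[2K,\infty)$ and $0\le(w^K)''\le C/K$. Also, $w^K$ decreases to zero as $K\to\infty$.

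The next lemma is the main tool of the paper. It is essential that the two terms in $J$ appear with exactly the coefficients shown, and that $\gamma$ and $\Gamma$ do not depend on $A_1$.

\begin{lemma}\label{lem:comp}
Let $(A_2,\theta)$ be admissible. Then $\mathrm{FP}(A_2,\theta,\phi_0)$ has exactly one solution $\phi_2$. Moreover, there exist $\gamma>0$ and a nonnegative $\Gamma\in L^1(0,T)$ with the following property. If $A_1$ is traceless, $|A_1-A_2|^2/H(\theta)\in L^1(0,T)$, and $\phi_1$ solves $\mathrm{FP}(A_1,\theta,\phi_0)$, then
\begin{equation}\label{eq:comp}
\frac\gamma{2\bar n}\|\phi_1(t)-\phi_2(t)\|_{L^1(D)}^2\le J(t)+\int_0^tJ(s)\Gamma(s)\,\mathrm e^{\int_s^t\Gamma}\dd s\qquad\text{for all }t\in[0,T],
\end{equation}
where
\[
J(t):=\int_0^t\frac{\nu_0|A_1-A_2|^2+(A_1-A_2):\big(\tau(\theta,\phi_1)-\tau(\theta,\phi_2)\big)}{H(\theta)}\dd s .
\]
\end{lemma}

\begin{proof}
The pair $(A_1,\theta)$ is admissible. Put $Z:=A_1-A_2$ and assume that $\phi_0\neq0$. Apply to both solutions the rotation that makes $A_2$ symmetric. This leaves \eqref{eq:comp} unchanged, and afterwards both drifts $\bu_i:=A_i\bq-\bF$ satisfy \eqref{eq:fe}. Define
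\[
\Phi(x,y):=\frac{(x-y)^2}{x+y},\qquad\Phi(0,0):=0 .
\]
Its first derivatives are bounded, and direct calculation gives
\begin{equation}\label{eq:Phi}
x\Phi_x+y\Phi_y=\Phi,\qquad x\Phi_x-(x-y)=\frac{y\,\Phi}{x+y}\in\big[0,\sqrt{y\Phi}\,\big].
\end{equation}
Let $x:=\phi_1^\delta$, $y:=\phi_2^\delta$ and $\bz:=y\nabla x-x\nabla y$. Then $\nabla\Phi_x=8y\bz/(x+y)^3$ and $\nabla\Phi_y=-8x\bz/(x+y)^3$. If $W\in C^2(\RR^d)$ is nonnegative and constant outside a compact subset of $D$, then \eqref{eq:moll} yields
\[
\frac{\dd}{\dd t}\int W\Phi=\int\theta\Phi\Delta W+(x\Phi_x\bu_1^\delta+y\Phi_y\bu_2^\delta)\cdot\nabla W
+\frac{8W\big(xy\,\bz\cdot(\bu_1^\delta-\bu_2^\delta)-\theta|\bz|^2\big)}{(x+y)^3}.
\]
By Young's inequality the last term is at most
\[
\frac{2W}{\theta}\,\frac{x^2y^2}{(x+y)^3}\,|\bu_1^\delta-\bu_2^\delta|^2,\qquad\text{where}\quad\frac{2x^2y^2}{(x+y)^3}\le\min\{x,y\}.
\]
This expression is dominated by $C\theta^{-1}\rho_\delta*(|\bu_1|^2\phi_1+|\bu_2|^2\phi_2)$, which converges in $L^1$. We may therefore integrate in time and let $\delta\to0$. From now on $\Phi$ and $\Phi_x$ are evaluated at $(\phi_1,\phi_2)$, and $\cL_2$, $\lambda_2$ refer to $A_2$. Using $\bu_1-\bu_2=Z\bq$ and the first identity in \eqref{eq:Phi}, we obtain
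\begin{equation}\label{eq:W}
\int W\Phi(t)\le\int_0^t\!\!\int\Big(\Phi\,\cL_2W+\phi_1\Phi_x\,Z\bq\cdot\nabla W+\frac b\theta|Z|^2W\phi_2\Big).
\end{equation}
The choice $W=1$, $Z=0$ proves uniqueness. By the truncation used for Lemma~\ref{lem:FP}(i), \eqref{eq:dom} and $\Phi\le\phi_1+\phi_2$, inequality \eqref{eq:W} extends to the unbounded weight
\[
W:=\gamma+w^K(U).
\]

We now choose $\gamma$ and $K$. By Lemma~\ref{lem:FP}(i), the functions $t\mapsto\int w^K(U)\phi_2(t)$ are continuous. They decrease to zero as $K\to\infty$, and by Dini's theorem they do so uniformly. Since $H/\theta$ is bounded, we can fix $\gamma$ and $K$, independently of $A_1$, so that
\begin{equation}\label{eq:small}
\frac b\theta\int W\phi_2\le\frac{\nu_0}{2H}\qquad\text{a.e.\ in }(0,T).
\end{equation}
By \eqref{eq:Lyap}, $\cL_2W\le C_K\lambda_2$. Since $\nabla W=\nabla U$ outside the compact set $\{U\le2K\}$, we also have $|H\nabla W-\bF|\le C_K(H+\theta)$. Moreover, $\|\phi_1-\phi_2\|_{L^1}^2\le2\bar n\int\Phi$ by the Cauchy--Schwarz inequality. Writing $\tau_i:=\tau(\theta,\phi_i)$ and using the second relation in \eqref{eq:Phi}, we find that
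\begin{align*}
\int\phi_1\Phi_x\,Z\bq\cdot\nabla W
&\le\frac{Z:(\tau_1-\tau_2)}H+C_K|Z|\Big(1+\frac\theta H+N(\phi_2)^{1/2}\Big)\Big(\int\Phi\Big)^{1/2}\\
&\le\frac{Z:(\tau_1-\tau_2)}H+\frac{\nu_0|Z|^2}{2H}+C_K\big(H+\ell+HN(\phi_2)\big)\int\Phi .
\end{align*}
Inserting these bounds and \eqref{eq:small} into \eqref{eq:W} gives
\[
\int W\Phi(t)\le J(t)+\int_0^t\Gamma\int W\Phi,\qquad\Gamma:=\frac{C_K}\gamma\big(\lambda_2+H+HN(\phi_2)\big)\in L^1(0,T).
\]
The integral form of Gronwall's lemma, which requires no sign condition on $J$, yields \eqref{eq:comp}.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $A_k$ be traceless and let $\theta_k$ take values in a fixed compact subset of $(0,\infty)$. Suppose that $(A_k,\theta_k)\to(A,\theta)$ in $L^2(0,T)$, and that $\phi_{0,k}\to\phi_0$ in $\cM$ with $\int(U+|\log\phi_{0,k}|)\phi_{0,k}$ bounded. Then the corresponding solutions converge in $\cX$.
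\end{lemma}

\begin{proof}
By Lemma~\ref{lem:FP}(i), $\int_0^TN(\phi_k)$ is bounded. By \eqref{eq:FP} the curves $\phi_k$ are then equicontinuous, and so they are precompact in $\cX$. The same bound makes $\nabla U$ uniformly integrable with respect to $\phi_k\dd t$. Hence every limit point solves $\mathrm{FP}(A,\theta,\phi_0)$, and this solution is unique.
\end{proof}

We also need the following facts from DiPerna and Lions \cite{DL}. A divergence-free field $\bv\in L^1(0,T;W^{1,1}_0(\Omega))$ has a unique flow $X(t,\ba)$ for which each $X(t,\cdot)$ is a measure-preserving and a.e.\ invertible map of $\Omega$. If divergence-free fields $\bv^n\in L^1(0,T;W^{1,\infty}_0(\Omega))$ converge to $\bv$ in $L^1(Q)$, then their flows $X^n$ converge to $X$ in measure on $Q$.

Write $(u\circ X)(t,\ba):=u(t,X(t,\ba))$. By approximation with continuous functions, $\psi\circ X^n\to\psi\circ X$ in $L^1(Q)$ for every $\psi\in L^1(Q)$. For a bounded sequence $u^n\in L^\infty(Q)$ it follows that $\int_Q(u^n\circ X^n)(\psi\circ X)=\int_Qu^n\psi+o(1)$. Therefore:
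\begin{equation}\label{eq:tr}
\parbox{0.85\textwidth}{$u^n$ generates the Young measure $\mu_{t,\bx}$ if and only if $u^n\circ X^n$ generates $\mu_{t,X(t,\ba)}$. In particular, $u^n\to u$ in measure if and only if $u^n\circ X^n\to u\circ X$ in measure.}
\end{equation}

\medskip\noindent\textbf{Step 1.} We construct approximate solutions. Fix $\eps\in(0,1)$. If $h_e=0$, we replace $h_e$ by $\eps$ in $\cU_e$ and in all quantities derived from it. Let $V$ be the closure in $W^{3,2}(\Omega)$ of the divergence-free fields in $C_0^\infty(\Omega)$. Put
\[
\vartheta:=\frac\theta{1+\eps\theta},\qquad
Y:=2\nu(\theta)|\DD(\bv)|^2+\vartheta\,\DD(\bv):\tau_\eta(\varphi)+g(\vartheta,\varphi),\qquad
\varsigma(t):=\frac\eps{|\Omega|}\|\nabla^3\bv(t)\|_{L^2}^2 .
\]
We look for $\bv\in L^2(0,T;V)\cap C([0,T];L^2)$, $\theta\in L^\infty(Q)\cap L^2(0,T;W^{1,2})\cap C([0,T];L^2)$, $\varphi$, and a remainder $\varrho$. The initial values of $\bv$ and $\theta$ are $\bv_0$ and $\min\{\theta_0,\theta_{\min}/\eps\}$, and we require that
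\begin{gather}
\langle\partial_t\bv,\bw\rangle+\int_\Omega\eps\nabla^3\bv:\nabla^3\bw+\big(2\nu(\theta)\DD(\bv)+\tau(\vartheta,\varphi)-\bv\otimes\bv\big):\nabla\bw=\int_\Omega\bff\cdot\bw\quad\forall\,\bw\in V,\label{eq:a1}\\
(\varphi\circ X)(\cdot,\ba)\ \text{ solves }\ \mathrm{FP}\big((\nabla\bv\circ X)(\cdot,\ba),\,(\vartheta\circ X)(\cdot,\ba),\,\varphi_0(\ba,\cdot)\big)\quad\text{for a.e.\ }\ba,\label{eq:a2}\\
\partial_t\theta+\bv\cdot\nabla\theta-\dv(\kappa(\theta)\nabla\theta)=Y+\varsigma+\varrho,\qquad
\|\varrho\|_{L^1(Q)}+\|\varrho/\theta\|_{L^1(Q)}\le\eps .\label{eq:a3}
\end{gather}
Here $X$ is the flow of $\bv$, and \eqref{eq:a3} is understood weakly, with zero normal flux.

By Young's inequality and \eqref{eq:E1}, $Y\ge(2c_1h_e^2-C\vartheta^2)N(\varphi)-C\ell(\vartheta)$ when $\vartheta\le1$. Hence there are $\theta_1\in(0,\theta_{\min}]$ and $C_1>0$, which depend on $\eps$ only through $h_e$, such that
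\begin{equation}\label{eq:Ylow}
Y\ge-C_1\vartheta\qquad\text{whenever }\vartheta\le\theta_1 .
\end{equation}

\begin{lemma}\label{lem:app}
Problem \eqref{eq:a1}--\eqref{eq:a3} has a solution with $\theta\ge\underline\theta(t):=\theta_1\mathrm e^{-C_1t}$.
\end{lemma}

\begin{proof}
Let $\theta_*:=\underline\theta(T)$, and let $K,M\ge1$ be constants to be fixed below. Write $T_K$ for truncation at $\pm K$. In this proof $C_\eps$ denotes constants independent of $K$ and $M$. Let $C^1_*$ be the space of divergence-free $C^1(\RR^d)$ fields vanishing outside $\Omega$; then $V$ embeds compactly into $C^1_*$. We define a map $(\bar\bv,\bar\theta)\mapsto(\bv,\theta)$ on $L^2(0,T;C^1_*)\times L^2(Q)$.

Put $\theta^\flat:=\max\{\bar\theta,\theta_*\}$ and $\bar\vartheta:=\theta^\flat/(1+\eps\theta^\flat)$. First define $\varphi$ by \eqref{eq:a2}, with $(\bar\bv,\bar\vartheta)$ in place of $(\bv,\vartheta)$. By Lemma~\ref{lem:cont} it depends measurably on $\ba$. Apply Lemma~\ref{lem:FP}(i) with $w(s)=s$ and integrate over $\ba$ to get
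\begin{equation}\label{eq:b1}
\int_{\Omega\times D}U\varphi(t)+\int_0^t\!\!\int_\Omega N(\varphi)\le C_\eps\Big(1+\int_0^t\|\nabla\bar\bv\|_{L^2}^2\Big).
\end{equation}
Next take $w=w^L$, and use \eqref{eq:b1} together with $\int_{\{U>L\}}\varphi\le L^{-1}\int U\varphi$. This gives
\begin{equation}\label{eq:b2}
\int_Q\int_{\{U>2L\}}|\nabla U|^2\varphi\le C_\eps\int_\Omega\int_{\{U>L\}}U\varphi_0+\frac{C_\eps}L\big(1+\|\bar\bv\|^2_{L^2(0,T;C^1)}\big)^2 .
\end{equation}
In particular $\tau(\bar\vartheta,\varphi)\in L^2(Q)$. Let $\bv$ solve the linear version of \eqref{eq:a1} with viscosity $\nu(\theta^\flat)$, stress $\tau(\bar\vartheta,\varphi)$ and transporting field $\bar\bv$. Let $\bar Y$ be $Y$ evaluated at $(\bar\bv,\theta^\flat,\varphi)$. Let $\theta$ solve the linear version of \eqref{eq:a3} with transporting field $\bar\bv$, conductivity $\kappa(\min\{\theta^\flat,M\})$ and source $T_K(\bar Y)+\varsigma$, where $\varsigma$ is computed from $\bv$. Both linear problems are uniquely solvable in the energy class.

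The map is compact by the energy estimates and the Aubin--Lions lemma. To see that it is continuous, take a convergent sequence of arguments. By \eqref{eq:tr} and Lemma~\ref{lem:cont}, the densities $\varphi$ converge in measure as $\cM$-valued functions on $Q$. By \eqref{eq:b2}, the stresses then converge in $L^2(Q)$ and the functions $\bar Y$ converge in $L^1(Q)$. The energy estimates for differences give convergence of $\bv$ in $L^2(0,T;V)$, hence of $\varsigma$ in $L^1(0,T)$, and finally of $\theta$ in $L^2(Q)$.

Suppose that $(\bar\bv,\bar\theta)=\sigma(\bv,\theta)$ with $\sigma\in[0,1]$. Testing with $\bv$ and using \eqref{eq:b1}, we have
\[
\|\bv(t)\|_{L^2}^2+2\eps\int_0^t\|\nabla^3\bv\|_{L^2}^2\le C_\eps+C_\eps\int_0^t\|\bv\|_{W^{1,2}}^2 .
\]
By interpolation and Gronwall's lemma, $\bv$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$ by a constant $C_\eps$. The maximum principle then gives $|\theta|\le C_\eps+KT$, and we take $M$ to be this number. Schaefer's theorem provides a fixed point.

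For the fixed point, $\bar\vartheta\le\underline\theta\le\theta_1$ on the set $\{\theta<\underline\theta\}$. By \eqref{eq:Ylow}, the source is therefore at least $-C_1\underline\theta=\partial_t\underline\theta$ on that set. Testing with $\min\{\theta-\underline\theta,0\}$ shows that $\theta\ge\underline\theta$. Hence $\theta^\flat=\theta\le M$, and \eqref{eq:a1}--\eqref{eq:a3} hold with $\varrho:=T_K(Y)-Y$, apart from the bound on $\varrho$.

Finally, $|Y|\le C_\eps(1+|\nabla\bv|^2+N(\varphi))$. By interpolation $\|\nabla\bv\|_{L^3(Q)}\le C_\eps$, and by \eqref{eq:b2} the functions $N(\varphi)$ are equi-integrable, uniformly in $K$. Thus $\|\varrho\|_{L^1(Q)}\to0$ as $K\to\infty$. Since $\theta\ge\theta_*$, it suffices to take $K$ large.
\end{proof}

In the remaining steps $C$ is independent of $\eps$, and $H$, $\ell$, $\tau$, $g$, $P$ are evaluated at the temperature $\vartheta$.

\medskip\noindent\textbf{Step 2.} We derive the balance of energy. Test \eqref{eq:a1} with $\bv$. Use \eqref{eq:FP} with $\zeta=\cU_e$ along each trajectory and integrate over $\ba$. The sum of the two identities is
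\begin{equation}\label{eq:mech}
\frac{\dd}{\dd t}\int_\Omega\Big(\frac{|\bv|^2}2+\int_D\cU_e\varphi\Big)+\int_\Omega(Y+\varsigma)=\int_\Omega\bff\cdot\bv .
\end{equation}
Adding \eqref{eq:a3}, integrated over $\Omega$, gives
\begin{equation}\label{eq:en}
\int_\Omega E(t)=\int_\Omega E(0)+\int_0^t\!\!\int_\Omega(\bff\cdot\bv+\varrho).
\end{equation}
By Gronwall's lemma, and then by \eqref{eq:mech},
\begin{equation}\label{eq:u1}
\sup_t\int_\Omega E(t)\le C,\qquad\sup_t\int_0^t\!\!\int_\Omega Y\le C .
\end{equation}

\medskip\noindent\textbf{Step 3.} We derive the balance of entropy. Multiplication of \eqref{eq:a3} by $1/\theta$ gives
\begin{equation}\label{eq:log}
\partial_t\log\theta+\dv(\bv\log\theta-\kappa(\theta)\nabla\log\theta)=\kappa(\theta)|\nabla\log\theta|^2+(Y+\varsigma+\varrho)/\theta .
\end{equation}
By \eqref{eq:Sdot}, the derivative of $S(\varphi)$ along trajectories is $(Y-2\nu(\theta)|\DD(\bv)|^2)/\vartheta-P$. For fixed $\eps$ the first term is integrable on $Q$. Since $S$ is bounded below, $P$ is integrable as well. We subtract this identity from \eqref{eq:log} and use $1/\theta=1/\vartheta-\eps$ to obtain
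\begin{equation}\label{eq:ent}
\partial_t\eta+\dv(\eta\bv-\kappa(\theta)\nabla\log\theta)=\xi_\eps-\eps Y+\frac{\varsigma+\varrho}\theta,\qquad
\xi_\eps:=\frac{2\nu(\theta)|\DD(\bv)|^2}\vartheta+\kappa(\theta)|\nabla\log\theta|^2+P .
\end{equation}
This holds weakly, with test functions in $C^1([0,T]\times\overline\Omega)$. Integrate it over $(0,t)\times\Omega$, and use \eqref{eq:u1}, $\log\theta\le\theta$ and $S\ge-|D|$. The result is
\begin{equation}\label{eq:u2}
\sup_t\int_\Omega\big(|\log\theta|+|S(\varphi)|\big)+\int_Q\Big(\xi_\eps+\frac\varsigma\theta\Big)\le C .
\end{equation}
By Jensen's inequality, $\int_\Omega\theta^{-1}\ge|\Omega|^2/\int_\Omega\theta\ge1/C$. Hence also
\begin{equation}\label{eq:u3}
\eps\|\nabla^3\bv\|_{L^2(Q)}^2\le C .
\end{equation}

\medskip\noindent\textbf{Step 4.} We bound $\theta$ and $\bv$ as in \cite{BMS}. By \eqref{eq:nk}, \eqref{eq:u1}, \eqref{eq:u2} and Poincar\'e's inequality, $\log\theta$ and $\theta^{\beta/2}$ are bounded in $L^2(0,T;W^{1,2})$. Therefore,
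\[
\int_Q\theta^{\beta+2/3}\le\int_0^T\|\theta\|_{L^1}^{2/3}\|\theta^{\beta/2}\|_{L^6}^2\le C,\qquad\text{and in particular }\int_Q\ell(\theta)\le C .
\]
Define
\[
p:=2-\frac6{5+3\beta}\in\Big(\frac65,2\Big),\qquad\text{so that}\quad\frac p{2-p}=\beta+\frac23 .
\]
By Young's inequality, $|\DD(\bv)|^p\le|\DD(\bv)|^2/\theta+\theta^{\beta+2/3}$. Korn's inequality and parabolic interpolation then give
\begin{equation}\label{eq:u4}
\|\nabla\bv\|_{L^p(Q)}+\|\bv\|_{L^{5p/3}(Q)}\le C .
\end{equation}

\medskip\noindent\textbf{Step 5.} We bound the polymeric quantities. By \eqref{eq:coer}, \eqref{eq:Sbd}, \eqref{eq:u2} and Step 4,
\begin{equation}\label{eq:u5}
\int_Q\big(H^2N/\vartheta+\vartheta I\big)+\|\log(1+I+N)\|_{L^2(Q)}+\|S\|_{L^2(Q)}\le C .
\end{equation}
We claim that
\begin{equation}\label{eq:u6}
\int_Q\big(HN+|\DD(\bv)|^2/H\big)\le C .
\end{equation}
If $h_\eta>0$, this follows from $H\ge h_\eta\vartheta$, \eqref{eq:u2} and \eqref{eq:u5}. If $h_\eta=0$, then $H=h_e$, $\tau_\eta$ is bounded and $m\ge2$. Hence $Y\ge\nu_0|\DD(\bv)|^2+2c_1h_e^2N-C\ell$, and the claim follows from \eqref{eq:u1}.

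By \eqref{eq:E2}, $(\int_D|\bF|\varphi)^2\le C(1+\theta)(HN+\ell)$. As in Step 4 we deduce that
\begin{equation}\label{eq:u7}
\Big\|\int_D|\bF|\varphi\Big\|_{L^p(Q)}\le C .
\end{equation}
The functions $\vartheta|\tau_\eta|^2$ and $|g|/\vartheta$ are at most $C(H^2N/\vartheta+1+\vartheta^m)$, so they are bounded in $L^1(Q)$. It follows that $Y/\vartheta$ is bounded in $L^1(Q)$.

Finally, the negative part of $Y$ is at most $\vartheta|\DD(\bv)||\tau_\eta|+C\ell$. By \eqref{eq:u1} and \eqref{eq:u3},
\[
\int_Q\vartheta|\DD(\bv)||\tau_\eta|\le\|\nabla\bv\|_{L^2(0,T;L^\infty)}\|\theta\|_{L^\infty(0,T;L^1)}^{1/2}\|\vartheta^{1/2}\tau_\eta\|_{L^2(Q)}\le C\eps^{-1/2}.
\]
Together with the upper bound on $\int_QY$ in \eqref{eq:u1}, this shows that
\begin{equation}\label{eq:u8}
\|Y/\theta\|_{L^1(Q)}\le C,\qquad\|\eps Y\|_{L^1(Q)}\le C\eps^{1/2}.
\end{equation}

\section{Existence of weak solutions}\label{sec:ex}

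\begin{definition}[Weak solution]
Let $p=2-\frac6{5+3\beta}$. A triple $(\bv,\theta,\varphi)$ is a weak solution on $(0,T)$ if $\theta>0$, $\varphi\ge0$ and $\int_D\varphi\le\bar n$ a.e., and the following conditions hold.
\begin{itemize}
\item The functions belong to the classes
\begin{gather*}
\bv\in L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p}_{0,\dv}),\qquad
\theta\in L^\infty(0,T;L^1)\cap L^{\beta+2/3}(Q),\\
\log\theta\in L^2(0,T;W^{1,2}),\qquad
(U+|\log\varphi|)\varphi\in L^\infty(0,T;L^1(\Omega\times D)),\\
H(\theta)N(\varphi)+\theta I(\varphi)+\xi\in L^1(Q),\qquad\eta\in L^2(Q).
\end{gather*}
\item For all divergence-free $\bw\in C_0^\infty([0,T)\times\Omega)$,
\[
\int_Q\bv\cdot\partial_t\bw+\big(\bv\otimes\bv-2\nu(\theta)\DD(\bv)-\tau(\theta,\varphi)\big):\nabx\bw+\bff\cdot\bw=-\int_\Omega\bv_0\cdot\bw(0).
\]
\item For all $\zeta\in C^2([0,T]\times\overline\Omega\times\overline D)$ with $\zeta(T)=0$,
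\[
\int_{Q\times D}\varphi\big(\partial_t\zeta+\bv\cdot\nabx\zeta+((\nabx\bv)\bq-\bF)\cdot\nabq\zeta+\theta\Delta_{\bq}\zeta\big)=-\int_{\Omega\times D}\varphi_0\,\zeta(0).
\]
\item For a.e.\ $t\in(0,T)$, the total energy satisfies
\[
\int_\Omega E(t)=\int_\Omega E_0+\int_0^t\!\!\int_\Omega\bff\cdot\bv .
\]
\item For all nonnegative $\psi\in C^1([0,T]\times\overline\Omega)$ with $\psi(T)=0$,
\[
\int_Q\eta\,\partial_t\psi+\big(\eta\bv-\kappa(\theta)\nabx\log\theta\big)\cdot\nabx\psi+\xi\psi\le-\int_\Omega\eta_0\,\psi(0).
\]
\end{itemize}
Here $E_0$ and $\eta_0$ are computed from the initial data. A weak solution is \emph{global} if it is a weak solution on $(0,T)$ for every $T>0$.
\end{definition}

\begin{remark}
For a smooth solution the entropy inequality states that \eqref{eq:m3} holds with `$\ge$', and the balance of total energy then forces equality; cf.\ \cite{FN}. Thus the definition is consistent with the classical formulation.
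\end{remark}

\begin{theorem}\label{thm:1}
Let $d\in\{2,3\}$, and suppose that the data and the material functions satisfy the assumptions \eqref{eq:data}--\eqref{eq:S2} of Section~\ref{sec:model}. Then the problem \eqref{eq:m1}--\eqref{eq:m3} has a global weak solution. Along almost every trajectory of $\bv$, the density $\varphi$ is the unique solution of the corresponding problem $\mathrm{FP}$. If $h_e>0$, then $\theta\ge\theta_1\mathrm e^{-C_1t}$ for some positive constants $\theta_1$ and $C_1$.
\end{theorem}

The proof occupies the remainder of this section. For $n\ge2$, let $(\bv^n,\theta^n,\varphi^n)$ be the solution given by Lemma~\ref{lem:app} with $\eps=\eps_n:=1/n$ on the time interval $(0,n)$. We fix $T$ and pass to the limit on $(0,T)$, where the bounds of Steps 2--5 hold uniformly in $n\ge T$. A diagonal argument over $T\in\mathbb N$ then produces a global solution. Subsequences are not relabelled. A superscript $n$ indicates quantities that belong to the $n$th approximate problem.

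We use the following standard results on Young measures \cite{CRV}. A tight sequence $z^n$ of measurable maps into a Polish space has a subsequence that generates a Young measure $\mu_y$. For every Carath\'eodory function $\Psi$ such that $\Psi(\cdot,z^n)$ is equi-integrable, $\int\Psi(y,z^n(y))\dd y\to\iint\Psi(y,z)\dd\mu_y\dd y$. For nonnegative $\Psi$ that are lower semicontinuous in $z$, the corresponding $\liminf$ inequality holds. Convergence in measure is equivalent to $\mu_y$ being a Dirac mass for a.e.\ $y$. A component that converges in measure can be adjoined to $z^n$, and contributes a Dirac factor.

We write $\EE$ for the mean with respect to $\mu_y$. For matrix-valued variables we put $\Cov(Z,Z'):=\EE[(Z-\EE Z):(Z'-\EE Z')]$ and $\Var Z:=\Cov(Z,Z)\in[0,\infty]$.

\subsection{Limit passage in the sequences of velocities and temperatures}

By \eqref{eq:a1}, \eqref{eq:u3}, \eqref{eq:u4} and \eqref{eq:u7}, $\partial_t\bv^n$ is bounded in $L^1(0,T;V^*)$. By \eqref{eq:log}, \eqref{eq:u2} and \eqref{eq:u8}, $\partial_t\log\theta^n$ is bounded in $L^1(0,T;(W^{3,2})^*)$. Since $p>6/5$, the space $W^{1,p}(\Omega)$ embeds compactly into $L^2(\Omega)$. The Aubin--Lions--Simon lemma \cite{Simon} and Step 4 therefore give
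\begin{equation}\label{eq:c1}
\begin{gathered}
\bv^n\to\bv\ \text{ in }L^2(Q),\qquad\nabla\bv^n\rightharpoonup\nabla\bv\ \text{ in }L^p(Q),\\
\log\theta^n\to\log\theta\ \text{ in }L^2(Q),\qquad\theta^n,\vartheta^n\to\theta\ \text{ in }L^1(Q)\text{ and a.e.},
\end{gathered}
\end{equation}
with $\theta>0$ a.e. If $h_e>0$, then $\theta_1$ and $C_1$ do not depend on $n$, so $\theta\ge\theta_1\mathrm e^{-C_1t}$. If $h_e=0$, then $H(\theta)=h_\eta\theta$. In both cases,
\begin{equation}\label{eq:Hth}
H(\theta)/\theta\in L^\infty(Q).
\end{equation}

\subsection{Oscillations of the velocity gradient}

Put $s:=5p/6\in(1,p)$ and
\[
G^n:=2(\nu(\theta^n)-\nu_0)\DD(\bv^n)+\tau^n(\vartheta^n,\varphi^n)-\bv^n\otimes\bv^n .
\]
The pair $(\nabla\bv^n,G^n)$ is bounded in $L^s(Q)$. When tested with divergence-free fields in $C_0^\infty(Q)$, equation \eqref{eq:a1} reads
\begin{equation}\label{eq:St}
\partial_t\bv^n-\nu_0\Delta\bv^n+\eps_n(-\Delta)^3\bv^n=\dv G^n+\bff .
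\end{equation}

\begin{lemma}\label{lem:osc}
Let $(A,G)$ be distributed according to a Young measure generated by $(\nabla\bv^n,G^n)$. Then $\Var(G+2\nu_0A)\le\Var G$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $\Lambda_n:=1+\partial_t-\nu_0\Delta+\eps_n(-\Delta)^3$ on $\RR^{1+d}$. Its symbol is $\widehat\Lambda_n=1+\mathrm i\sigma+\nu_0|\bk|^2+\eps_n|\bk|^6$. Let $\mathsf P$ be the Leray projector on $\RR^d$, and define
\[
\cT_n:=\mathrm{Id}+2\nu_0\nabla\Lambda_n^{-1}\mathsf P\dv .
\]
The symbol of $\cT_n$ is $\mathrm{Id}-2\nu_0|\bk|^2\widehat\Lambda_n^{-1}\Pi(\bk)$, where $\Pi(\bk)G:=(\widehat{\mathsf P}(\bk)G\bk)\otimes\bk/|\bk|^2$ is an orthogonal projection. Since $\mathrm{Re}\,\widehat\Lambda_n\ge\nu_0|\bk|^2$, the operator $\cT_n$ is a contraction on $L^2$.

By the Marcinkiewicz theorem \cite{Stein}, a symbol $M(z)$ with $|z^\alpha\partial^\alpha M|\le C$ for all $\alpha\in\{0,1\}^{1+d}$ defines a bounded operator on $L^r$, $1<r<\infty$, with norm at most $C_rC$. Every such scaled derivative of $\widehat\Lambda_n$ is bounded by $C|\widehat\Lambda_n|$. Hence the operators
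\[
\cT_n,\qquad\partial_{\bx}^\alpha\Lambda_n^{-1}\quad(|\alpha|\le1),\qquad\eps_n^{|\alpha|/6}\partial_{\bx}^\alpha\Lambda_n^{-1}\quad(|\alpha|\le5)
\]
are bounded on each $L^r$, uniformly in $n$. The symbols of $\cT_n$ converge pointwise, so $\cT_n$ and its adjoint converge strongly on each $L^r$.

Let $\zeta\in C_0^\infty(Q)$ with $0\le\zeta\le1$, and write $\curl\bu:=\nabla\bu-(\nabla\bu)^{\mathrm T}$. Taking the curl of \eqref{eq:St} and using Leibniz's rule, we get
\begin{equation}\label{eq:vort}
\Lambda_n(\zeta\curl\bv^n)=\curl\dv(\zeta G^n)+\sum_{|\alpha|\le1}\partial_{\bx}^\alpha y_\alpha^n+\eps_n\sum_{|\alpha|\le5}\partial_{\bx}^\alpha z_\alpha^n,
\end{equation}
where $y^n_\alpha$ and $z^n_\alpha$ are bounded in $L^s$ and supported in $\operatorname{supp}\zeta$. The identity $\Delta\bu=\dv\curl\bu+\nabla\dv\bu$, applied to $\bu=\zeta\bv^n$, shows that
\[
\zeta\nabla\bv^n-\mathcal B(\zeta\curl\bv^n),\qquad\mathcal B:=\nabla\Delta^{-1}\dv,
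\]
is a combination of Riesz transforms of $\bv^n\otimes\nabla\zeta$. It therefore converges in $L^s$. The same identity gives $\mathcal B\curl=\nabla\mathsf P$.

Apply $\mathcal B\Lambda_n^{-1}$ to \eqref{eq:vort}. The last sum contributes $O(\eps_n^{1/6})$ in $L^s$. The contribution of the first sum is precompact in $L^s(Q)$, for the following reason. For $|\alpha|\le1$ the symbols $\bk^\alpha/\widehat\Lambda_n$ vanish at infinity, uniformly in $n$. So the composition of $\partial_{\bx}^\alpha\Lambda_n^{-1}$ with a space-time difference of step $h$ has $L^2$ operator norm tending to zero with $h$, uniformly in $n$. By interpolation the same is true in $L^s$, and the Kolmogorov--Riesz criterion applies.

With $Z^n:=G^n+2\nu_0\nabla\bv^n$, we have shown that $\zeta Z^n-\cT_n(\zeta G^n)$ is precompact in $L^s(Q)$. Let bars denote weak limits. The sequence in the next display is precompact and tends weakly to zero, and so
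\begin{equation}\label{eq:Z}
\zeta(Z^n-\overline Z)-\cT_n\big(\zeta(G^n-\overline G)\big)\to0\qquad\text{in }L^s(Q).
\end{equation}

Let $G_L^n$ be the projection of $G^n$ onto the ball of radius $L$. This projection is $1$-Lipschitz, so $\Var G_L\le\Var G$. Fix $r\in(1,s)$. Then $G^n-G^n_L$ and its weak limit are $O(L^{1-s/r})$ in $L^r(Q)$. The function $\Upsilon_M(z):=\min\{|z|,M\}^2$ is $2M$-Lipschitz and bounded by $|z|^2$. We split $G^n-\overline G$ in \eqref{eq:Z} into $G_L^n-\overline{G_L}$ and a remainder. The $L^2$ contraction applied to the first part, and the $L^r$ bound applied to the second, give
\[
\int_Q\EE\,\Upsilon_M\big(\zeta(Z-\overline Z)\big)\le\int_Q\zeta^2\Var G_L+CML^{1-s/r},
\]
with $C$ independent of $\zeta$. By dominated convergence, this inequality also holds when $\zeta$ is the indicator function of any measurable subset of $Q$. Replace $\Var G_L$ by $\Var G$ and let $L\to\infty$. It follows that $\EE\,\Upsilon_M(Z-\overline Z)\le\Var G$ a.e. Now let $M\to\infty$.
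\end{proof}

\subsection{Limit passage in the sequence of probability density functions}

Let $X^n$ and $X$ be the flows of $\bv^n$ and $\bv$, and define
\[
A^n:=\nabla\bv^n\circ X^n,\qquad\overline A:=\nabla\bv\circ X,\qquad\hat\theta:=\theta\circ X,\qquad\omega^n(\ba):=(\varphi^n\circ X^n)(\cdot,\ba)\in\cX .
\]
By \eqref{eq:tr} and \eqref{eq:c1}, $\vartheta^n\circ X^n\to\hat\theta$ in measure and $A^n\rightharpoonup\overline A$ in $L^p(Q)$. In this subsection $H$ stands for $H(\hat\theta)$.

By \eqref{eq:FP}, \eqref{eq:u4} and \eqref{eq:u7}, the $C^{0,1-1/p}$ seminorm of the curve $\omega^n(\ba)$ is bounded in $L^p(\Omega)$ as a function of $\ba$. By the Arzel\`a--Ascoli theorem, the sequence $\omega^n:\Omega\to\cX$ is tight. We may therefore assume that $\omega^n$ generates a Young measure $\pi_{\ba}$ on $\cX$, and that $(A^n,\omega^n)$ generates a Young measure $\mu_{t,\ba}$ on $\RR^{d\times d}\times\cX$. The second marginal of $\mu_{t,\ba}$ is $\pi_{\ba}$. Let $(A,\omega)$ denote the coordinates, so that $\EE A=\overline A$. By \eqref{eq:u6} and lower semicontinuity,
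\begin{equation}\label{eq:Y1}
\int_Q\EE\big[\,|A^s|^2/H+HN(\omega(t))\,\big]<\infty .
\end{equation}

\emph{The stress.} Replace $\nabla U$ in $\bF$ by $\chi(U/L)\nabla U$. Then integrals of $\bF\varphi$ against continuous functions of $\bq$ become continuous functions of $(h_e,\theta,\varphi)\in\RR^2\times\cM$. The error is at most $CHN/\inf_{\{U>L\}}|\nabla U|$. By \eqref{eq:u6} and \eqref{eq:Y1}, it tends to zero in $L^1$ as $L\to\infty$, both uniformly in $n$ and for the limit measure. Consequently, $(A^n,\tau^n\circ X^n)$ generates the law of $(A,\tau)$, where $\tau:=\tau(\hat\theta,\omega(t))$. By \eqref{eq:E2} and \eqref{eq:Y1},
\begin{equation}\label{eq:Y2}
\int_Q\EE|\tau|^2/H<\infty .
\end{equation}

By \eqref{eq:tr}, Lemma~\ref{lem:osc} applies with $G=2(\nu(\hat\theta)-\nu_0)A^s+\tau-(\bv\otimes\bv)\circ X$. This variable has finite variance for a.e.\ $(t,\ba)$. Hence $\Var A<\infty$ a.e., and expanding the square gives
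\[
\nu_0\Var A+2(\nu(\hat\theta)-\nu_0)\Var A^s+\Cov(A,\tau)\le0 .
\]
As $\nu\ge\nu_0$, we conclude that
\begin{equation}\label{eq:sign}
\nu_0\Var A+\Cov(A,\tau)\le0,\qquad\text{and so}\qquad\nu_0^2\Var A\le\Var\tau .
\end{equation}

\emph{The equation for the histories.} Let $B(t,\ba,\omega)$ be the conditional mean of $A$ given $(t,\ba,\omega)$. It is traceless, $\EE B=\overline A$ and $\Var B\le\Var A$. Since $\tau$ is a function of $(t,\ba,\omega)$, we also have $\Cov(B,\tau)=\Cov(A,\tau)$. By \eqref{eq:Y2} and \eqref{eq:sign},
\begin{equation}\label{eq:signB}
\nu_0\Var B+\Cov(B,\tau)\le0\quad\text{a.e.},\qquad\int_Q\EE|B-\overline A|^2/H<\infty .
\end{equation}
Let $\zeta\in C^2(\RR^d)$ and $\psi\in C^1_0([0,T))$, and let $\Psi$ be a bounded continuous function on $\overline\Omega\times\cX$. By \eqref{eq:a2},
\[
\int_\Omega\Psi(\ba,\omega^n)\Big[\psi(0)\int_D\zeta\varphi_0+\int_0^T\!\!\int_D(\psi'\zeta+\psi\,\cL^n\zeta)\,\omega^n(t)\dd t\Big]\dd\ba=0 .
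\]
The integrands are bounded in $L^p(Q)$, apart from the initial term, which is bounded. Treating the force by the cut-off above, we can pass to the limit. The matrix $A$ enters the limit linearly, multiplied by a bounded function of $(t,\ba,\omega)$, so it can be replaced by $B$. Since $\Psi$ is arbitrary, the limiting bracket vanishes for a.e.\ $\ba$ and $\pi_{\ba}$-a.e.\ $\omega$. Now let $\zeta$ and $\psi$ run through countable dense sets, and recall \eqref{eq:Y1}. We find that, for a.e.\ $\ba$,
\[
\pi_{\ba}\text{-a.e.\ }\omega\ \text{ solves }\ \mathrm{FP}\big(B(\cdot,\ba,\omega),\,\hat\theta(\cdot,\ba),\,\varphi_0(\ba,\cdot)\big).
\]

\emph{Absence of oscillations.} For a.e.\ $\ba$, the pair $(\overline A(\cdot,\ba),\hat\theta(\cdot,\ba))$ is admissible. This follows from Step 4, \eqref{eq:Hth}, \eqref{eq:Y1} and Jensen's inequality. Fix such a label $\ba$, and let $\phi_{\ba}$ be the solution of $\mathrm{FP}(\overline A,\hat\theta,\varphi_0(\ba,\cdot))$. By \eqref{eq:signB}, for $\pi_{\ba}$-a.e.\ $\omega$ we can apply Lemma~\ref{lem:comp} with
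\[
A_1=B(\cdot,\ba,\omega),\qquad A_2=\overline A(\cdot,\ba),\qquad\phi_1=\omega,\qquad\phi_2=\phi_{\ba}.
\]
Neither $\gamma$ nor $\Gamma$ depends on $\omega$. By \eqref{eq:Y2} and \eqref{eq:signB}, the integrand of $J$ is integrable with respect to $\mathrm dt\dd\pi_{\ba}$. The stress $\tau(\hat\theta,\phi_{\ba})$ does not depend on $\omega$, and $\EE(B-\overline A)=0$. Therefore,
\[
\EE J(t)=\int_0^t\frac{\nu_0\Var B+\Cov(B,\tau)}H\dd s\le0\qquad\text{for all }t .
\]
The right-hand side of \eqref{eq:comp} is thus nonnegative and has nonpositive mean, so it vanishes almost surely. Taking $t$ rational and using continuity in $t$, we obtain $\omega=\phi_{\ba}$ for $\pi_{\ba}$-a.e.\ $\omega$.

Hence $\pi_{\ba}$ is a Dirac mass. It follows that $\Var\tau=0$, and by \eqref{eq:sign} also $\Var A=0$. Define $\varphi$ by $\varphi(t,X(t,\ba),\cdot):=\phi_{\ba}(t)$. By \eqref{eq:tr}, and after extraction of a subsequence,
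\begin{equation}\label{eq:c2}
\varphi^n\to\varphi\ \text{ in }\cM,\qquad\nabla\bv^n\to\nabla\bv,\qquad\tau^n(\vartheta^n,\varphi^n)\to\tau(\theta,\varphi)\qquad\text{a.e.\ in }Q .
\end{equation}

\subsection{Limit passage in the momentum and Fokker--Planck equations}

By \eqref{eq:u4} and \eqref{eq:u7}, the last two convergences in \eqref{eq:c2} hold in $L^1(Q)$. By \eqref{eq:u3}, $\eps_n\nabla^3\bv^n\to0$ in $L^2(Q)$. Together with \eqref{eq:c1}, this allows us to pass to the limit in \eqref{eq:a1}.

Next, use the test function $\zeta(t,X^n(t,\ba),\bq)$ in \eqref{eq:a2} and integrate over $\ba$. This gives the weak form of \eqref{eq:m2} for $(\bv^n,\vartheta^n,\varphi^n)$. Integrals of $\varphi^n$ against continuous functions of $\bq$ are bounded and converge a.e.\ in $Q$. They are multiplied by $\bv^n$, $\nabla\bv^n$ or $\vartheta^n$, which converge in $L^1(Q)$. The force term converges by the cut-off argument above. Thus $\varphi$ satisfies the weak form of \eqref{eq:m2}.

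\subsection{Limit passage in the balances of energy and entropy}

By \eqref{eq:u5}, the measure of the set $\{(t,\bx):\varphi^n\notin\cK_M\}$ tends to zero as $M\to\infty$, uniformly in $n$. By lower semicontinuity and Fatou's lemma, the same holds for $\varphi$. Lemma~\ref{lem:stat} and \eqref{eq:c2} now show that $S(\varphi^n)\to S(\varphi)$ and $\int_DU\varphi^n\to\int_DU\varphi$ in measure.

By \eqref{eq:S2}, $h_e^n\int_DU\varphi^n\le C+C(H^nN)^{1/2}$, and by \eqref{eq:u6} this is bounded in $L^2(Q)$. Together with \eqref{eq:c1}, it follows that $E^n\to E$ in $L^1(Q)$. The initial energies converge, and $\varrho^n\to0$ in $L^1(Q)$. Hence \eqref{eq:en} yields the balance of total energy, with equality.

By \eqref{eq:u5} and \eqref{eq:c1}, $\eta^n\rightharpoonup\eta$ in $L^2(Q)$, and therefore $\eta^n\bv^n\rightharpoonup\eta\bv$ in $L^1(Q)$. The initial entropies converge in $L^1(\Omega)$. By Step 4 and Vitali's theorem, $\kappa(\theta^n)^{1/2}\to\kappa(\theta)^{1/2}$ in $L^2(Q)$. In view of \eqref{eq:u2},
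\[
\kappa(\theta^n)^{1/2}\nabla\log\theta^n\rightharpoonup\kappa(\theta)^{1/2}\nabla\log\theta\qquad\text{in }L^2(Q).
\]
This identifies the limit of the conductive entropy flux, and gives lower semicontinuity of the conductive part of $\xi_{\eps_n}$. For the other two parts we use \eqref{eq:c2}, the lower semicontinuity of $P$, and Fatou's lemma. In \eqref{eq:ent} the term $\varsigma^n/\theta^n$ is nonnegative. The terms $\eps_nY^n$ and $\varrho^n/\theta^n$ tend to zero in $L^1(Q)$, by \eqref{eq:u8} and \eqref{eq:a3}. Testing \eqref{eq:ent} with $\psi\ge0$ and letting $n\to\infty$ gives the entropy inequality.

The integrability required in the definition follows from Steps 2--5 by lower semicontinuity. Theorem~\ref{thm:1} is proved. \hfill$\Box$

\section{Convergence to equilibrium}\label{sec:lt}

Let $n_{\mathrm P}:=\int_D\varphi\dd\bq$. For a constant $\bar\theta>0$, let $M_{\bar\theta}$ be the probability density on $D$ proportional to $\exp(-\cU_e/\bar\theta-\cU_\eta)$.

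\begin{theorem}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, let $\bff=\boldsymbol0$ and let $(\bv,\theta,\varphi)$ be any global weak solution. There is a unique $\theta_\infty>0$ such that
\begin{equation}\label{eq:tinf}
|\Omega|\,\theta_\infty+\Big(\int_{\Omega\times D}\varphi_0\Big)\int_D\cU_eM_{\theta_\infty}=\int_\Omega E_0 .
\end{equation}
As $t\to\infty$ outside a null set,
\[
\|\bv(t)\|_{L^2(\Omega)}+\|\theta(t)-\theta_\infty\|_{L^1(\Omega)}+\|\varphi(t)-n_{\mathrm P}(t)M_{\theta_\infty}\|_{L^1(\Omega\times D)}\to0 .
\]
\end{theorem}

\begin{proof}
The left-hand side of \eqref{eq:tinf} is strictly increasing in $\theta_\infty$, so there is at most one solution. The function $n_{\mathrm P}$ is a bounded solution of the transport equation. By \cite{DL}, $\int_\Omega n_{\mathrm P}$ and $\int_\Omega n_{\mathrm P}\log n_{\mathrm P}$ are therefore constant in time. Outside a null set of times, $\int_\Omega E$ is constant, $\int_\Omega\eta$ is nondecreasing, and $\int_\Omega\eta(t)\ge\int_\Omega\eta_0+\int_0^t\int_\Omega\xi$. Since $\eta\le\log\theta+|D|$, it follows that $\xi\in L^1((0,\infty)\times\Omega)$ and that $\|\log\theta(t)\|_{L^1}$ is bounded.

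Choose times $t_k\to\infty$, outside the null set, such that $\xi(t_k)\to0$ in $L^1(\Omega)$ and a.e. At these times $\nabla\log\theta\to0$ in $L^2$, and $\theta^{\beta/2}$ is bounded in $W^{1,2}$. Thus $\theta$ is bounded in $L^{3\beta}$, where $3\beta>2$. Along a subsequence there is a constant $\bar\theta>0$ such that $\theta\to\bar\theta$ and $\log\theta\to\log\bar\theta$ in $L^2$ and a.e. Furthermore, $\|\DD(\bv)\|_{L^{4/3}}^2\le C\|\theta\|_{L^2}\|\xi\|_{L^1}\to0$, so $\bv\to\boldsymbol0$ in $L^2$.

For a.e.\ $\bx$, \eqref{eq:coer} shows that $\varphi(t_k,\bx)$ remains in some $\cK_M$. By Lemma~\ref{lem:stat}, each of its limit points $\phi$ satisfies $P(\bar\theta,\phi)=0$, and so is a multiple of $M_{\bar\theta}$. Hence, a.e.\ in $\Omega$,
\[
\int_D\cU_e(\varphi-n_{\mathrm P}M_{\bar\theta})\to0,\qquad\int_D\varphi\log\frac\varphi{n_{\mathrm P}M_{\bar\theta}}\to0 .
\]
Both sequences are equi-integrable on $\Omega$. Indeed, $S$ is bounded in $L^2$ by \eqref{eq:Sbd}. By \eqref{eq:S2} and \eqref{eq:coer}, $\int_D\cU_e\varphi\le C(1+(\theta P)^{1/2}+\theta^{(m+1)/2})$, where $(\theta P)^{1/2}\to0$ in $L^1$ and $(m+1)/2<3\beta$. Both convergences therefore hold in $L^1(\Omega)$. By conservation of energy, $\bar\theta$ solves \eqref{eq:tinf}, and we set $\theta_\infty:=\bar\theta$.

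The nonnegative functional
\[
\int_\Omega\Big(\frac{|\bv|^2}2+\theta-\theta_\infty-\theta_\infty\log\frac\theta{\theta_\infty}+\theta_\infty\int_D\varphi\log\frac\varphi{n_{\mathrm P}M_{\theta_\infty}}\Big)
\]
differs from $\int_\Omega(E-\theta_\infty\eta)$ by a constant, so it is nonincreasing. It tends to zero along $t_k$, and hence as $t\to\infty$. The assertion follows from the coercivity of the terms containing $\theta$ and from the Csisz\'ar--Kullback inequality.
\end{proof}

\section{Conclusions}

We have constructed global weak solutions, for large data, to a nonisothermal Navier--Stokes--Fokker--Planck system without centre-of-mass diffusion. They satisfy the balance of total energy and the local entropy inequality. When there are no body forces, they converge to the equilibrium selected by the initial energy.

Condition \eqref{eq:S1} marks the limit of the method. It requires that, near $\partial D$, the spring force dominate the thermal noise at every temperature. Warner springs with $h_\eta b\le2$, and in particular purely energetic Warner springs, violate it and are not covered. Energetic power-law springs are covered only for $\beta\ge\frac43+\frac2r$. We have not addressed the local balance of total energy, weak--strong uniqueness, or the compressible model of \cite{DMPS}.

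\end{document}
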